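\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Existence and Non-Existence of Brownian Motion\\ on Random Recursive Sierpi\'nski Carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a self-similar diffusion on random recursive Sierpi\'nski carpets with weak disorder. We also show that with stronger disorder the resistance exponent can be random, and the random walks can fail to have any non-degenerate scaling limit.
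\end{abstract}

\section{Introduction}

Random recursive Sierpi\'nski carpets are basic examples of infinitely ramified fractals which are self-similar only in law. They belong to the class of random constructions studied by Mauldin and Williams \cite{MW86}.

Such a carpet is built as follows. Cut the unit square into $l\times l$ equal squares and keep those which belong to a randomly chosen pattern. Do the same in every square that was kept, choosing the patterns independently, and continue forever. For instance, one may follow the construction of the standard carpet and, independently in each square, forget to remove the center with probability $\delta$.

When the pattern is deterministic and symmetric, Brownian motion on the carpet was obtained by Barlow and Bass \cite{BB89,BB99} and by Kusuoka and Zhou \cite{KZ92} from subsequential limits of rescaled processes or energies. Its uniqueness was proved in \cite{BBKT10}. The resistance $R_n$ across the $n$-th approximation is comparable to $\rho^n$ for some $\rho>1$, see \cite{BB90}. This estimate rests on two consequences of symmetry:
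\begin{enumerate}[(a)]
\item A potential in one square can be continued into the next square by reflection.
\item A current in one square can be continued into the next square by reflection.
\end{enumerate}

Hambly, Kumagai, Kusuoka and Zhou \cite{HKKZ00} extended the construction to \emph{homogeneous} random carpets. There all squares of one generation use the same pattern, so (a) and (b) remain true. Hambly \cite{Ham97} treated random recursive \emph{gaskets}, where finite ramification allows exact network reductions. Finite ramification is also the setting of the recent homogenization results of Cao, Jiao and Qiu \cite{CJQ26}. Cao and Qiu \cite{CQ24} constructed diffusions on deterministic carpets whose squares need not lie on a grid. In \cite{CQ21} they found a deterministic carpet-like fractal without a standard self-similar energy.

On a random recursive carpet, neighboring squares differ at all small scales, and both (a) and (b) are lost. To our knowledge, it has remained open whether the resistances have a deterministic growth rate and whether the random walks can be rescaled to give a diffusion. We show that the answer depends on the law of the pattern.
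\begin{itemize}
\item If one symmetric pattern has probability close to one, then $R_n$ is of order $\rho^n$. The walks converge along subsequences to diffusions with a deterministic spectral dimension, and the carpet carries an exactly self-similar local Dirichlet form.
\item There is a mixture of two symmetric patterns for which all of this fails. In particular, $R_n^{1/n}$ does not converge to a constant, even in probability.
\end{itemize}
In the second case each of the two patterns gives a carpet covered by \cite{BB99}, and their homogeneous mixtures are of the kind treated in \cite{HKKZ00}. The failure is caused by spatial independence.

The idea of the positive result is as follows. Let $g_n$ be the expected conductance across the short direction of a $1\times3$ rectangle, and let $h_n$ be the expected resistance along a $2\times1$ rectangle. In the deterministic case (a) and (b) give $g_nh_n=6$. We show that \emph{any} bound on $g_mh_m$ for $m\le n$ makes the potentials at level $n$ nearly deterministic, provided the disorder is weak enough. They are then nearly symmetric, and approximate versions of (a) and (b) give $g_nh_n\le7$. This closes an induction on $n$. Combining crossing estimates with the Efron--Stein inequality in an induction on scales is a method from Liouville first passage percolation \cite{DDDF20}, which Feng \cite{Fen24} applied to resistances. Our crossing estimates use no positive correlation.

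The idea of the negative result is to mix a nearly full square with a rare thin frame. In a nearly full square the current avoids the subsquares of high resistance. In a thin frame it has to pass through them. The two mechanisms reproduce themselves from scale to scale at different rates. The recursion for the first one is modeled on that of Chayes, Chayes and Durrett \cite{CCD88} for fractal percolation.

\section{Statement of the Main Results}

Fix an integer $l\ge3$. A \emph{square of level $j\ge0$} is a closed square of the grid $l^{-j}\mathbb{Z}^2$. Its $l^2$ subsquares of level $j+1$ are indexed by $\{0,\ldots,l-1\}^2$. The \emph{frame} consists of the $4l-4$ subsquares which touch its boundary. A \emph{pattern} is a subset of $\{0,\ldots,l-1\}^2$ which contains the frame and is connected through common sides. A pattern is \emph{symmetric} if it is invariant under the eight symmetries of the square.

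Let $P$ be a law on patterns which is invariant under these symmetries, and let $N$ be the mean size of a pattern. Let $\omega=(S_Q)$ be independent patterns with law $P$, indexed by all squares $Q$ in the plane. Let $\Sigma_j$ be the $\sigma$-algebra generated by the $S_Q$ with $Q$ of level less than $j$. The \emph{children} of $Q$ are the subsquares indexed by $S_Q$.

Let $U$ be a union of squares of level $j$. Let $W_j(U)$ be the set of these squares, and let $W_{n+1}(U)$ be the set of children of members of $W_n(U)$. Let $V_n(U)$ be the set of corners of members of $W_n(U)$. For a function $u$ on $V_n(U)$, put
$$E_n^U(u)=\sum_{Q\in W_n(U)}e_Q(u),\qquad e_Q(u)=\sum_{xy\text{ a side of }Q}(u(x)-u(y))^2.$$
This is the energy of a network in which every $Q\in W_n(U)$ contributes four unit resistors. When $U=[0,1]^2$ we omit $U$. The random recursive carpet is
$$K=K(\omega)=\bigcap_{n\ge0}\bigcup_{Q\in W_n}Q.$$

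Let $R_n$ be the effective resistance in $V_n$ between the left and right sides of $[0,1]^2$. Our first result is the following resistance estimate.

\begin{thm}\label{thm_res}
Let $S_0$ be a symmetric pattern other than the full square. There exists $\delta_0>0$ such that, if $P(S_0)\ge1-\delta_0$, then for some constant $\rho>1$
$$\sup_{n\ge0}\EE\left[(\rho^{-n}R_n)^p\right]<\infty\quad\text{for all }p\in\R.$$
\end{thm}

Let $X^n$ be the random walk on the network $V_n$ which jumps at rate one. Let $m_n=8\,\#W_n$ be the sum of the degrees. Almost surely, the stationary laws of $X^n$ converge weakly to a probability measure $\mu$ on $K$, see Section \ref{sec_limit}.

For a given $\omega$, we say that the walks have a \emph{non-degenerate scaling limit} along a subsequence, with time scales $T_n$, if the following holds. Whenever the starting points converge to some $x\in K$, the processes $(X^n_{T_nt})_{t\ge0}$ converge in law in the Skorokhod space. The limit depends only on $x$, and it visits each non-empty open subset of $K$ with positive probability.

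We use resistance forms in the sense of Kigami \cite{Kig01,Kig12}. By a resistance form \emph{on $K$} we mean one whose resistance metric induces the Euclidean topology, and we extend it by $+\infty$ to all of $C(K)$. Such a form is a regular Dirichlet form on $L^2(K;\mu)$ and has a jointly continuous heat kernel \cite[Theorems 9.4 and 10.4]{Kig12}.

\begin{thm}\label{thm_limit}
Under the assumptions of Theorem \ref{thm_res}, every subsequence has a further deterministic subsequence along which, almost surely, the walks have a non-degenerate scaling limit with $T_n=\rho^nm_n$. The limit is the diffusion associated with $\mu$ and a resistance form $\calE^\omega$ on $K$. Its heat kernel satisfies
\begin{equation}\label{eq_hk}
\lim_{t\downarrow0}\frac{\log p_t(x,x)}{\log(1/t)}=\frac{\log N}{\log(N\rho)}\quad\text{uniformly in }x\in K.
\end{equation}
\end{thm}

Let $F_Q$ be the homothety with positive ratio which maps $[0,1]^2$ onto $Q$. Let $\omega_Q$ be the family of patterns inside $Q$, pulled back by $F_Q$. A \emph{self-similar family with factor $\rho$} is a family of resistance forms $\calB^\omega$ on $K(\omega)$, depending measurably on the patterns inside $[0,1]^2$, such that almost surely
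\begin{equation}\label{eq_ss}
\calB^\omega(u)=\rho\sum_{Q\in W_1}\calB^{\omega_Q}(u\circ F_Q)\quad\text{for all }u\in C(K).
\end{equation}

\begin{thm}\label{thm_form}
Under the assumptions of Theorem \ref{thm_res}, there exists a self-similar family $\calB^\omega$ with factor $\rho$. The forms $\calB^\omega$ are strongly local and satisfy \eqref{eq_hk}. There is a deterministic constant $C$ such that every limit in Theorem \ref{thm_limit} satisfies $C^{-1}\calB^\omega\le\calE^\omega\le C\calB^\omega$ almost surely.
\end{thm}

None of these three theorems extends to all laws.

\begin{thm}\label{thm_no}
There is an absolute constant $A$ such that the following holds for all large odd $l$. Let $S_0$ be the full square without its central subsquare, let $S_1$ be the frame, and let $P(S_1)=1-P(S_0)=\delta:=l^{-3/4}$.
\begin{enumerate}[(1)]
\item We have
$$\PP\left(R_n\le(A\log l)^n\text{ for all }n\right)\ge1-2\delta,\qquad
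\PP\left(R_n\ge\tfrac12(l^{1/4}/8)^n\text{ for all }n\right)\ge\delta/2.$$
\item Almost surely, the walks have no non-degenerate scaling limit, for any subsequence and any time scales, even if these depend on $\omega$.
\item There is no self-similar family with any factor $\rho>0$.
\end{enumerate}
\end{thm}

Applying Theorem \ref{thm_limit} to each of these two patterns, we obtain the following.

\begin{cor}
Let $l,S_0,S_1$ be as in Theorem \ref{thm_no} and let $P(S_1)=1-P(S_0)=q$. Almost surely, non-degenerate scaling limits exist if $q$ is close to $0$ or close to $1$, and do not exist if $q=l^{-3/4}$.
\end{cor}

\begin{rmk}
We do not prove that the subsequential limits in Theorem \ref{thm_limit} coincide, and we do not locate the transitions in $q$. Theorem \ref{thm_no} concerns equal conductances, as in \cite{BB89,KZ92,HKKZ00}. It does not exclude diffusions built from weights which depend on the patterns.
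\end{rmk}

Sections \ref{sec_moment} and \ref{sec_conc} contain moment and concentration estimates. Theorems \ref{thm_res}, \ref{thm_limit}, \ref{thm_form} and \ref{thm_no} are proved in Sections \ref{sec_res}, \ref{sec_limit}, \ref{sec_form} and \ref{sec_no}, respectively.

NOTATION. In Sections \ref{sec_moment}--\ref{sec_form} we assume that $P(S_0)\ge1/2$, so that $N/l^2\le\theta:=1-1/(2l^2)$. Constants $C$ depend only on $l$ and on their subscripts, and never on $P$. We write $\|\cdot\|_p$ for the norm of $L^p(\PP)$, $p\ge1$. The \emph{potential} between two disjoint sets is the function of least energy which equals $0$ on the first and $1$ on the second. Its energy is their \emph{conductance}.

\section{Moment Estimates}\label{sec_moment}

We consider three random variables at level $n$.
\begin{itemize}
\item $G_n$ is the conductance between the long sides of the \emph{stack} $[0,1]\times[0,3]$.
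\item $H_n$ is the resistance between the short sides of the \emph{domino} $[0,2]\times[0,1]$.
\item $D_n(Q)$ is the largest resistance between two vertices in the network $V_n(Q)$.
\end{itemize}
Put $D_n=D_n([0,1]^2)$. If $Q$ has level $j$, then $D_n(Q)$ is independent of $\Sigma_j$ and has the law of $D_{n-j}$. Note that $1/G_n\le R_n\le\min(H_n,D_n)$. Let
$$g_n=\EE G_n,\qquad h_n=\EE H_n,\qquad\kappa_n=\max_{m\le n}g_mh_m.$$
We have $g_0=6$ and $h_0=1$. Since patterns contain the frame, every point of $l^{-n}\mathbb{Z}^2$ on the boundary of $Q$ belongs to $V_n(Q)$.

\begin{lem}\label{lem_step}
There exists $\lambda>1/l$, depending only on $l$, such that $G_{n+1}\ge\lambda G_n$ and $H_{n+1}\le H_n/\lambda$.
\end{lem}

\begin{proof}
It suffices to show that the energy of the frame of $Q$ is at least $\lambda e_Q(u)$. The resistors on the boundary of $Q$ contribute at least $e_Q(u)/l$, with equality only if $u$ is linear on each side. The other resistors contribute zero only if $u$ takes one value at all boundary vertices other than the corners. Since $l\ge3$, both can happen only if $u$ is constant. The claim follows by compactness in a finite-dimensional space.
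\end{proof}

Next we construct an interpolation operator.

\begin{lem}\label{lem_int}
Let $j\le n$ and let $U$ be a union of squares of level $j$. There is a linear operator $I$ which extends functions on $V_j(U)$ to $V_n(U)$, with the following properties.
\begin{enumerate}[(1)]
\item On a square of level $j$, the values of $If$ are convex combinations of the values of $f$ at its corners. On a side, only its two endpoints are used.
\item For $Q\in W_j(U)$ we have $E_n^Q(If)\le\Psi_n(Q)e_Q(f)$. The variable $\Psi_n(Q)$ depends only on patterns of level at least $j$ in the $3\times3$ block around $Q$. If $n\ge j+2$, then $\|\Psi_n(Q)\|_p\le C\|G_{n-j-2}\|_p$. Otherwise $\Psi_n(Q)\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
For $n\le j+1$, use bilinear interpolation. Otherwise we work on the level $n$ network generated by \emph{all} squares of level $j+2$ in the plane, which contains $V_n(U)$.

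A square $Q'$ of level $j+2$ is surrounded by four stacks. Take the potential of each stack, with value $1$ on the side facing $Q'$, and extend it by $1$ to the rest of the $3\times3$ block around $Q'$. Let $\varphi_{Q'}$ be the minimum of these four functions, extended by $0$ outside the block. Then $\varphi_{Q'}=1$ on $Q'$, and its energy is at most the sum of four variables with the law of $G_{n-j-2}$.

For $x\in l^{-j}\mathbb{Z}^2$, let $\varphi_x$ be the maximum of $\varphi_{Q'}$ over those $Q'$ which meet $\{y:|y-x|_\infty\le l^{-j}/2\}$. Then $\sum_x\varphi_x\ge1$. Since $1/2+2l^{-2}<1$, the function $\varphi_x$ vanishes where $|y-x|_\infty\ge l^{-j}$. Put
$$If=\sum_xf(x)\varphi_x\Big/\sum_x\varphi_x.$$
This gives (1). On $Q$, the function $If$ is a Lipschitz function of the four $\varphi_x$ belonging to the corners of $Q$, with Lipschitz constant $Ce_Q(f)^{1/2}$. This gives (2).
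\end{proof}

\begin{lem}\label{lem_G}
For all $j\le n$ and $p\ge1$,
$$g_n\le Cg_jg_{n-j},\qquad g_n\le C\theta^jg_{n-j},\qquad\|G_n\|_p\le C_pg_n.$$
\end{lem}

\begin{proof}
By Lemmas \ref{lem_step} and \ref{lem_int}, $\EE\Psi_n(Q)\le Cg_{n-j}$ for $Q$ of level $j$. Interpolate the level $j$ potential of the stack. It is $\Sigma_j$-measurable, hence independent of the $\Psi_n(Q)$, and the first inequality follows. The first coordinate function gives $G_j\le6$ and $g_j\le6\theta^j$, which implies the second inequality.

Interpolating the first coordinate function, we get $G_n\le2l^{-2j}\sum_Q\Psi_n(Q)$, where $Q$ runs over all $3l^{2j}$ squares of level $j$ in the stack. The summands split into nine independent families. For $p\ge2$ and $n\ge j+2$, the Marcinkiewicz--Zygmund inequality gives
$$\|G_n\|_p\le Cg_{n-j-2}+C_pl^{-j}\|G_{n-j-2}\|_p.$$
Since $g_n\ge\lambda^{j+2}g_{n-j-2}$, we obtain
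$$\frac{\|G_n\|_p}{g_n}\le C\lambda^{-j-2}+C_p\lambda^{-2}(l\lambda)^{-j}\frac{\|G_{n-j-2}\|_p}{g_{n-j-2}}.$$
As $l\lambda>1$, we can fix $j$ so that the last coefficient is at most $1/2$. For $n<j+2$ the ratio is at most $\lambda^{-j-2}$. Hence it is bounded for all $n$.
\end{proof}

In particular, Lemmas \ref{lem_step} and \ref{lem_G} give
\begin{equation}\label{eq_kappa}
\kappa_{n+1}\le C\kappa_n.
\end{equation}

\begin{lem}\label{lem_H}
For all $n$ and $p\ge1$, we have $\|H_n\|_p+\|D_n\|_p\le C_p\kappa_n/g_n$.
\end{lem}

\begin{proof}
We use the following fact. If two sets in a network have resistance $R$ and a function $u$ has energy $E$, then some path between the sets satisfies
\begin{equation}\label{eq_path}
\sum_{xy\text{ an edge of the path}}|u(x)-u(y)|\le(RE)^{1/2}.
\end{equation}
To see this, write the unit current as an average of paths and apply the Cauchy--Schwarz inequality.

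Given $u$, choose such a path along each domino, and such paths across each square in both directions. Call the union of the last two the \emph{cross} of the square. By planarity, crosses are connected, and the path of a domino meets the crosses of both its squares. The resistance across a square is at most the resistance along a domino which extends it in the same direction.

First we estimate $H_n$. The bottom row of the domino consists of $2l$ squares of level $1$, all of which are kept. Let $Y$ be the resistance along this row. The crosses and domino paths in the row join its two ends, so \eqref{eq_path} gives $\|Y\|_p\le C\|H_{n-1}\|_p$. The top row gives an independent copy $Y'$, and $H_n\le\min(Y,Y')\le(YY')^{1/2}$. Hence
$$\|H_n\|_{2p}\le C\|H_{n-1}\|_p.$$
For $n\ge i$ it follows that $\|H_n\|_{2^i}\le C^ih_{n-i}\le C^i\kappa_n/g_{n-i}\le C_i\kappa_n/g_n$. For $n<i$ we use $H_n\le\lambda^{-n}$.

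Now we estimate $D_n$. Let $u$ be a function on $V_n$ and let $Q\in W_j$ with $j<n$. The crosses of the children of $Q$, together with the paths of the dominoes formed by these children, make up a connected set, because $S_Q$ is connected. This set joins the top of $Q$ to its bottom, so it meets the cross of $Q$. Thus the cross of each child is joined to the cross of $Q$ by a bounded number of chosen paths.

Let $M_j$ be the largest level $n$ resistance along a domino of level $j$ which meets $[0,1]^2$. Note that $M_n=1$. Following the ancestors of a square in $W_n$, we get
$$\osc u\le CE_n(u)^{1/2}\sum_{j=0}^nM_j^{1/2},\qquad\text{hence}\qquad\|D_n\|_p^{1/2}\le C\sum_{j=0}^n\|M_j\|_p^{1/2}.$$
By the first part and Lemma \ref{lem_G}, $\|M_j\|_p\le C_pl^{2j/p}\theta^j\kappa_n/g_n$. For large $p$ the sum is geometric, and smaller $p$ follow.
\end{proof}

Let $D^*_{n,j}$ and $\Psi^*_{n,j}$ be the maxima of $D_n(Q)$ and $\Psi_n(Q)$ over all squares of level $j$ in $[0,3]^2$. We have shown that
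\begin{equation}\label{eq_max}
\|D^*_{n,j}\|_p\le C_pl^{2j/p}\kappa_n/g_{n-j},\qquad\|\Psi^*_{n,j}\|_p\le C_pl^{2j/p}g_{n-j}.
\end{equation}
Taking $p$ large and using Lemma \ref{lem_G}, we also get, for all $p$,
\begin{equation}\label{eq_small}
\|D^*_{n,j}\|_p\le C_p\theta^{j/2}\kappa_n/g_n.
\end{equation}

\section{Concentration of Conductances}\label{sec_conc}

In this section we show that conductances are almost determined by the first few generations, as long as $\kappa_n$ is bounded.

Let $U$ be the unit square or the domino. Let $A,B$ be disjoint non-empty $\Sigma_i$-measurable sets, each a union of corners and sides of members of $W_i(U)$. Let $\Cp_n(A,B)$ be their conductance in $V_n(U)$, $n\ge i$. Interpolating the indicator function of $B$ from level $i$, we get
\begin{equation}\label{eq_cap}
\|\Cp_n(A,B)\|_p\le C_{i,p}g_n.
\end{equation}

\begin{prop}\label{prop_conc}
For all $k\ge i+2$,
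$$\EE\Var\left(\Cp_n(A,B)\mid\Sigma_k\right)\le C_i\kappa_n^3\theta^{k/2}g_n^2.$$
\end{prop}

\begin{proof}
We may assume that $k<n$. Write $Z=\Cp_n(A,B)$, $D^*=D^*_{n,k}$ and $\Psi^*=\Psi^*_{n,k}$, and let $u$ be the potential. For $Q\in W_k(U)$, let $\hat Q$ be the union of the members of $W_k(U)$ which meet $Q$. Let $a_Q$ be the energy of $u$ in $\hat Q$, and let $o_Q$ be its oscillation there. Squares which meet share a corner, so
$$o_Q\le3(D^*a_Q)^{1/2},\qquad\sum_Qa_Q\le9Z.$$

For almost every $t\in(0,1)$, the sum of $|u(x)-u(y)|$ over the edges with $u(x)<t<u(y)$ is the total current $Z$. Integrating over the interval spanned by the values of $u$ on $\hat Q$, we get $a_Q\le Zo_Q$. Hence
$$a_Q\le9Z^2D^*.$$

Let $Z_Q$ be the conductance after all patterns inside $Q$ have been resampled. Let $\chi$ be the interpolation from level $k$ of the indicator function of the corners of $Q$. Then $\chi=1$ on $Q$, and $\chi=0$ on the squares which do not meet $Q$. Since $k\ge i+2$, the set $\hat Q$ cannot meet both $A$ and $B$. Choose a value $t$ of $u$ on $\hat Q$, taking $t=0$ if $\hat Q$ meets $A$ and $t=1$ if it meets $B$.

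The function $(1-\chi)u+\chi t$ has the right boundary values and is constant on $Q$. Therefore it defines an admissible function on the resampled network, and
$$Z_Q-Z\le a_Q+Co_Q^2\Psi^*\le C(1+D^*\Psi^*)a_Q.$$
By the Efron--Stein inequality, applied conditionally on $\Sigma_k$,
$$\EE\Var(Z\mid\Sigma_k)\le\EE\sum_Q(Z_Q-Z)_+^2\le C\,\EE\left[(1+D^*\Psi^*)^2D^*Z^3\right].$$
By H\"older's inequality, \eqref{eq_max}, \eqref{eq_cap} and Lemma \ref{lem_G}, this is at most $C_{i,p}\kappa_n^3l^{10k/p}\theta^kg_n^2$ for every $p\ge8$. Take $p$ large.
\end{proof}

\section{Proof of Theorem \ref{thm_res}}\label{sec_res}

The main step is the following replacement for the reflection arguments (a) and (b).

\begin{prop}\label{prop_boot}
Consider a sequence of pairs $(P,n)$ along which $P(S_0)\to1$ and $\kappa_n$ stays below some constant $\kappa$. Then $\limsup g_nh_n\le6$.
\end{prop}

\begin{proof}
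We may pass to subsequences freely. If all patterns equal $S_0$, then reflection gives $H_n=2R_n$ and $G_n=3/R_n$. This settles the case of bounded $n$, so let $n\to\infty$. Below, $o(1)$ denotes a quantity which tends to zero in probability.

\emph{Step 1. Potentials become deterministic.} For fixed $k$, with probability tending to one all patterns of level less than $k$ in $U$ equal $S_0$. On this event $\EE[\Cp_n(A,B)\mid\Sigma_k]$ is constant. By Proposition \ref{prop_conc}, every limit law of $\Cp_n(A,B)/g_n$ has variance at most $C_i\kappa^3\theta^{k/2}$ for all large $k$. Hence it is a point mass. By a diagonal argument we may assume that $\Cp_n(A,B)/g_n$ converges in probability to a constant, for all $A,B$ made of corners and sides in the deterministic carpet with pattern $S_0$. These constants are positive, because $g_nD_n$ is tight.

If $u$ is the potential between $A$ and $B$ and $x\notin A\cup B$, then reduction to a network with three terminals gives
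$$u(x)=\frac12+\frac{\Cp_n(A\cup\{x\},B)-\Cp_n(A,B\cup\{x\})}{2\Cp_n(\{x\},A\cup B)}.$$
Hence $u(x)$ converges in probability to a constant $\bar u(x)$ at every vertex $x$ of the deterministic carpet. Moreover, by \eqref{eq_small} and \eqref{eq_cap},
\begin{equation}\label{eq_equi}
\EE\max_{Q\in W_k(U)}(\osc_Qu)^2\le\EE\left[D^*_{n,k}\Cp_n(A,B)\right]\le C_i\kappa\theta^{k/2}.
\end{equation}
Therefore $\osc_Qu\to\osc_Q\bar u$ in probability for each square $Q$ of the deterministic construction.

From now on $u$ is the potential between the left and right sides of the unit square. Its energy is $(\beta+o(1))g_n$ for a constant $\beta>0$. By the invariance of $P$, we have $\bar u(s,t)=\bar u(s,1-t)$.

\emph{Step 2. The domino.} Let $v$ be the potential of the domino. At a vertex $x$ of the middle side, $v(x)$ and $1-v(x)$ have the same law. By Step 1 and \eqref{eq_equi}, $v=1/2+o(1)$ uniformly on that side. Truncating and rescaling $v$ in each of the two squares, we see that its energy in each is at least $(\beta/4+o(1))g_n$. Hence $g_nH_n\le2/\beta+o(1)$. Since $g_nH_n$ is bounded in $L^2$,
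\begin{equation}\label{eq_domino}
\limsup g_nh_n\le2/\beta.
\end{equation}

\emph{Step 3. Choice of a strip.} For $j\ge2$, put $t_j=(l-1)l^{-j}$, and let $L_j$ be the row of squares of level $j$ which fills $[0,1]\times[t_j,t_j+l^{-j}]$. These are the top children of the bottom squares of level $j-1$, so they are always kept. Different rows $L_j$ have disjoint interiors. Hence, for $J\le n$,
$$g_n\ge\EE E_n(u)\ge\sum_{j=2}^J\sum_{Q\in L_j}\EE\frac{(\osc_Qu)^2}{D_n(Q)}\ge\sum_{j=2}^J\sum_{Q\in L_j}\frac{(\EE\osc_Qu)^2}{\EE D_{n-j}}.$$
By Lemma \ref{lem_step}, we may assume that $g_{n-j}/g_n$ has a finite limit $\tau_j$ for each $j$. Put
$$\eta_j=\tau_j\sum_{Q\in L_j}(\osc_Q\bar u)^2.$$
Lemma \ref{lem_H} now gives $\sum_j\eta_j\le C\kappa$. In particular $\eta_j\to0$.

\emph{Step 4. The stack.} Put in each of the three squares of the stack its own left-right potential. Call the result $\tilde u$. It has energy $(3\beta+o(1))g_n$, but it is two-valued on the lines at heights $1$ and $2$.

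Fix $j\ge2$. On the vertices of level $j$, let $f(s,t)=\bar u(s,t_j)$. Let $\chi$ be the interpolation of the indicator function of those vertices of level $j$ which lie within distance $t_j$ of one of the two lines. Then
$$w=(1-\chi)\tilde u+\chi If$$
is single-valued, and it equals $0$ on the left side of the stack and $1$ on the right side.

Each column of squares of level $j$ contains at most $4l$ squares $Q'$ on which $\chi$ does not vanish identically. For such $Q'$, let $Q\in L_j$ be the square in the same column. Then $e_{Q'}(f)\le2(\osc_Q\bar u)^2$. If $\chi$ is not constant on $Q'$, then $Q'$ occupies in its unit square the position of $Q$ or of the mirror image of $Q$. In that case Step 1 and the symmetry of $\bar u$ give $|\tilde u-If|\le\osc_Q\bar u+o(1)$ on $Q'$.

The increments along an edge of $Q'$ satisfy
$$|\nabla w|\le|\nabla\tilde u|+|\nabla If|+|\nabla\chi|\max_{Q'}|\tilde u-If|.$$
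Therefore
$$\left(\frac{G_n}{g_n}\right)^{1/2}\le(3\beta)^{1/2}+C\left(\sum_{Q'}(\osc_Q\bar u)^2\,\frac{\Psi_n(Q')}{g_n}\right)^{1/2}+o(1).$$
The expectation of the last sum has upper limit at most $C\eta_j$. Since $j$ is arbitrary, $G_n/g_n\le3\beta+o(1)$. The variables $G_n/g_n$ have mean one and are bounded in $L^2$, so $3\beta\ge1$. Together with \eqref{eq_domino}, this proves the proposition.
\end{proof}

We need one more inequality. Suppose that $f$ minimizes $E_j^U$ subject to prescribed values on a set of vertices, and that a function $u$ on $V_j(U)$ has the same prescribed values. For each $Q\in W_j(U)$, let $u_Q$ be any function on $V_n(Q)$ which agrees with $u$ at the corners of $Q$. Then $E^U_j(f)=E^U_j(f,u)$ and $e_Q(u)\le4D_n(Q)E_n^Q(u_Q)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq_dual}
E_j^U(f)^2\le4\Big(\sum_Qe_Q(f)D_n(Q)\Big)\Big(\sum_QE_n^Q(u_Q)\Big).
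\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_res}]
We claim that $\kappa_n\le7$ for all $n$ if $P(S_0)$ is close enough to one. Otherwise, take a sequence of laws with $P(S_0)\to1$ for which this fails, and for each of them take the first $n$ with $g_nh_n>7$. Then $n\ge1$, and $\kappa_n\le7C$ by \eqref{eq_kappa}. This contradicts Proposition \ref{prop_boot}.

Apply \eqref{eq_dual} to the potentials of the domino at levels $j$ and $n$. Conditioning on $\Sigma_j$ and using Lemma \ref{lem_H}, we get
$$h_n\le4h_j\EE D_{n-j}\le\frac{C}{g_jg_{n-j}}.$$
Since $G_nH_n\ge1$, we have $g_nh_n\ge1$. With Lemma \ref{lem_G} this gives
$$C^{-1}g_jg_{n-j}\le g_n\le Cg_jg_{n-j}.$$
By Fekete's lemma, $C^{-1}\le\rho^ng_n\le C$ for some $\rho$, and $\rho\ge1/\theta>1$. The theorem follows from $1/G_n\le R_n\le D_n$ and Lemmas \ref{lem_G} and \ref{lem_H}.
\end{proof}

\section{Proof of Theorem \ref{thm_limit}}\label{sec_limit}

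Put $\alpha=\log N/\log l$ and $\gamma=\log\rho/\log l$.

First, we consider the measure. This paragraph applies to every law $P$. For $Q$ of level $j$, the Galton--Watson martingale $N^{j-n}\#W_n(Q)$ converges to a positive variable $\xi_Q$ with finite moments of all orders. Write $\xi=\xi_{[0,1]^2}$. Every square has at least two children, so $\PP(\xi<s)\le\PP(\xi<Ns)^2$. Hence all negative moments of $\xi$ are finite as well. Since $N>l$, the proportion of members of $W_n$ which meet a fixed grid line tends to zero. Thus the stationary laws of $X^n$ converge to a measure $\mu$ with $\mu(Q)=N^{-j}\xi_Q/\xi$ for $Q\in W_j$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq_vol}
\mu(B(x,a))=a^{\alpha+o(1)}\quad\text{as }a\downarrow0,\text{ uniformly in }x\in K.
\end{equation}

Second, we consider resistances. Let $r_n(x,y)$ be $\rho^{-n}$ times the resistance between $x$ and $y$ in $V_n$. For distinct $x,y\in V_i$, the variables $1/r_n(x,y)$ are bounded in $L^2$ by \eqref{eq_cap}. By Proposition \ref{prop_conc}, they are approximated in $L^2$, uniformly in $n$, by functions of finitely many patterns. Hence they form a relatively compact set in $L^2$. Along a deterministic subsequence we have, almost surely,
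$$r_n(x,y)\to r(x,y)>0\quad\text{for all distinct }x,y\in V_*:=\bigcup_iV_i.$$
The limits are finite by Fatou's lemma. All limits in $n$ are now taken along this subsequence.

A finite network is determined continuously by its effective resistances. So the traces of $\rho^nE_n$ on $V_i$ converge to forms $\calE_i$, and these form a compatible sequence. By \cite[Chapter 2]{Kig01}, $\calE(u)=\sup_i\calE_i(u|_{V_i})$ is a resistance form on the completion of $(V_*,r)$. By construction,
\begin{equation}\label{eq_lsc}
\calE(u)\le\liminf_n\rho^nE_n(u_n)\quad\text{whenever }u_n\to u\text{ pointwise on }V_*,
\end{equation}
and the same holds along further subsequences.

By \eqref{eq_max}, Fatou's lemma and the Borel--Cantelli lemma, almost surely for each $\veps>0$ and all large $j$,
$$\liminf_n\rho^{-n}D^*_{n,j}\le l^{-(\gamma-\veps)j},\qquad\liminf_n\rho^n\Psi^*_{n,j}\le l^{(\gamma+\veps)j}.$$
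Two points at distance less than $l^{-j}$ lie in members of $W_j$ with a common corner. So the first bound gives $r(x,y)\le|x-y|^{\gamma+o(1)}$. For $Q\in W_j$, interpolate the indicator function of its corners and pass to a limit using \eqref{eq_lsc} and the second bound. We obtain a function $\chi_Q$ with values in $[0,1]$ such that
\begin{equation}\label{eq_cut}
\chi_Q=1\text{ on }Q,\qquad\chi_Q=0\text{ outside the $3\times3$ block around }Q,\qquad\calE(\chi_Q)\le Cl^{(\gamma+\veps)j}.
\end{equation}
Hence $r(x,y)=|x-y|^{\gamma+o(1)}$ uniformly as $|x-y|\to0$, and $r$ is bounded below when $|x-y|$ is. Therefore the completion of $(V_*,r)$ is $K$, with its Euclidean topology.

Third, we consider the walks. By \eqref{eq_small}, $\max_{V_n\times V_n}|r_n-r|\to0$ in probability, hence almost surely along a further deterministic subsequence. We use Croydon's theorem \cite[Theorems 1.2 and 7.1]{Cro18}: if compact resistance metric spaces with fully supported measures, marked points and continuous maps into a common space converge in the spatial Gromov--Hausdorff--Prokhorov sense, then the images of the associated processes converge in law. The process associated with $r_n$ and the stationary law of $X^n$ is $(X^n_{\rho^nm_nt})_{t\ge0}$. Hence it converges to the process associated with $\calE$ and $\mu$. The limit has continuous paths, because the jumps of $X^n$ have size $l^{-n}$. It hits every point, because $r$ is bounded.

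Finally, we prove \eqref{eq_hk}. We have
$$\Phi_x(s):=\int_0^\infty e^{-st}p_t(x,x)\,dt=\sup_u\frac{u(x)^2}{\calE(u)+s\int u^2\,d\mu}.$$
Put $\sigma=\gamma/(\alpha+\gamma)$ and $a=s^{-1/(\alpha+\gamma)}$. For an upper bound, average the inequality $u(x)^2\le2u(y)^2+2r(x,y)\calE(u)$ over $y\in B(x,a)$. For a lower bound, use \eqref{eq_cut} with $l^{-j}$ comparable to $a$. With \eqref{eq_vol} we get $\Phi_x(s)=s^{-\sigma+o(1)}$ as $s\to\infty$, uniformly in $x$.

Since $p_t(x,x)$ is non-increasing in $t$, we have $p_t(x,x)\le e\,t^{-1}\Phi_x(1/t)=t^{\sigma-1+o(1)}$. Consequently $\Phi_x(s)\le t^{\sigma+o(1)}+p_t(x,x)/s$. Taking $s=t^{\veps-1}$, we obtain $p_t(x,x)\ge t^{(1-\veps)(\sigma-1)+o(1)}$ for every $\veps\in(0,1)$. As $1-\sigma=\log N/\log(N\rho)$, this proves \eqref{eq_hk}. \qed

\section{Proof of Theorem \ref{thm_form}}\label{sec_form}

We average a limit form over scales. This device is due to Kusuoka and Zhou \cite[Section 6]{KZ92}. We use it as in Grigor'yan and Yang \cite{GY19}, where the rescaled copies of the limit are first shown to be uniformly comparable and locality is then deduced from self-similarity. In our setting the comparison needs a different proof, since $\rho^{-n}D_n$ is controlled only through its moments.

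Let $\calE^\omega$ be a limit from Section \ref{sec_limit}. For $m\ge0$ and $u\in C(K)$, put
$$\calE^{(m)}(u)=\rho^m\sum_{Q\in W_m}\calE^{\omega_Q}(u\circ F_Q).$$

\begin{lem}\label{lem_comp}
Let $\calE$ and $\tilde\calE$ be limits along two subsequences. Almost surely, $\calE^{(m)}\le C\tilde\calE^{(m')}$ on $C(K)$ for all $m,m'\ge0$.
\end{lem}

\begin{proof}
Let $f$ be a non-constant $\Sigma_i$-measurable function on $V_i$. Let $Y$ and $\tilde Y$ be the infima of $\calE^{(m)}$ and $\tilde\calE^{(m')}$ over the continuous extensions of $f$. For $j\ge\max(i,m,m')$, let $f_j$ be the extension of $f$ to $V_j$ of least energy, and put $q_j=\rho^jE_j(f_j)$. We claim that
\begin{equation}\label{eq_two}
\EE[Y\mid\Sigma_j]\le Cq_j,\qquad\EE[1/\tilde Y\mid\Sigma_j]\le C/q_j.
\end{equation}

For the first bound, interpolate $f_j$ to level $n+m$ and apply \eqref{eq_lsc} in each member of $W_m$ to a pointwise limit. A limit of finite energy extends continuously to each square. These extensions agree on common sides, in which $V_*$ is dense. Thus
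$$Y\le\liminf_n\rho^{n+m}\sum_{Q\in W_j}e_Q(f_j)\Psi_{n+m}(Q).$$

For the second bound, let $u$ be a continuous extension of $f$. In each member of $W_{m'}$ separately, extend $u|_{V_j}$ to level $n+m'$ with least energy. The sum of these energies, multiplied by $\rho^{n+m'}$, converges to a number which is at most $\tilde\calE^{(m')}(u)$. Hence \eqref{eq_dual} gives
$$1/\tilde Y\le4E_j(f_j)^{-2}\liminf_n\rho^{-n-m'}\sum_{Q\in W_j}e_Q(f_j)D_{n+m'}(Q).$$
Now \eqref{eq_two} follows from Fatou's lemma, because $\Psi_{n+m}(Q)$ and $D_{n+m'}(Q)$ are independent of $\Sigma_j$.

Multiply the two bounds in \eqref{eq_two} and let $j\to\infty$. Martingale convergence gives $Y\le C\tilde Y$ almost surely. This holds simultaneously for all $i$ and all $f$ with rational values, hence for all $f$. Finally, take $f=u|_{V_i}$ with $u\in C(K)$. For $i\ge m$ we have
$$\rho^m\sum_{Q\in W_m}\calE^{\omega_Q}_{i-m}(u\circ F_Q)\le Y\le C\tilde Y\le C\tilde\calE^{(m')}(u).$$
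Let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_form}]
By Lemma \ref{lem_comp}, the forms $\calB_M=M^{-1}\sum_{m<M}\calE^{(m)}$ have the same domain $\calF$ as $\calE$ and are uniformly comparable to $\calE$. For $u\in\calF$,
\begin{equation}\label{eq_tel}
\Big|\rho\sum_{Q\in W_1}\calB_M^{\omega_Q}(u\circ F_Q)-\calB_M^\omega(u)\Big|=\frac{|\calE^{(M)}(u)-\calE(u)|}{M}\le\frac{C}{M}\calE(u).
\end{equation}

Enumerate measurably, as $u_1,u_2,\ldots$, the $\calE$-harmonic extensions of the non-constant rational functions on the sets $V_i$. They are dense in $\calF$ with respect to $\calE$. The sequence
$$M\mapsto\left(2^{-k}\calB_M(u_k)/\calE(u_k)\right)_{k\ge1}$$
is bounded in $L^2(\PP;\ell^2)$. By Mazur's lemma, there is a sequence of deterministic convex combinations of the $\calB_M$, with indices tending to infinity, which converges almost surely at every $u_k$. By uniform comparability it converges on all of $\calF$.

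The limit $\calB$ is a Markovian quadratic form comparable to $\calE$, hence a resistance form on $K$. Almost surely the convergence holds for $\omega$ and for all $\omega_Q$, so \eqref{eq_tel} gives \eqref{eq_ss} on $\calF$. Outside $\calF$, both sides of \eqref{eq_ss} are infinite by Lemma \ref{lem_comp}.

Suppose that $u,v\in\calF$ and that $v$ is constant near the support of $u$. For large $m$, on each member of $W_m$ one of the two functions is constant. Iterating and polarizing \eqref{eq_ss}, we get $\calB(u,v)=0$. So $\calB$ is strongly local. Lemma \ref{lem_comp} gives the comparison with all other limits, and the proof of \eqref{eq_hk} applies to any form comparable to $\calE$.
\end{proof}

\section{Proof of Theorem \ref{thm_no}}\label{sec_no}

In this section $l$ is large and odd, $\delta=l^{-3/4}$, and $A,A_1$ are absolute constants. We define two properties of squares by recursion. To start it, we are given events ``$Q$ is $0$-open'' and ``$Q$ is $0$-blocking'' which depend only on $\omega_Q$, in the same way for all $Q$. Their probabilities are assumed to be at least $1-2\delta$ and at least $\delta/2$, respectively.

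First, we consider large resistances. Put $b=\lceil\delta l/4\rceil$. Call $Q$ \emph{$(n+1)$-blocking} if $S_Q=S_1$ and both its top row and its bottom row contain at least $b$ children which are $n$-blocking and are not in a corner.

\begin{lem}\label{lem_block}
The unit square is $n$-blocking with probability at least $\delta/2$. In that case there are $(2b)^n$ squares in $W_n$ which are $0$-blocking and have the following property. Choose in each of them a function equal to $0$ on its left side and $1$ on its right side. After multiplying these functions by $b^{-n}$ and adding constants, one can extend them by constants on the other members of $W_n$ to a function equal to $0$ on the left side of $[0,1]^2$ and $1$ on the right side.
\end{lem}

\begin{proof}
If the probability bound holds for $n$, then the number of $n$-blocking children in a row is binomial with mean at least $(l-2)\delta/2$. By Chebyshev's inequality, it is at least $b$ with probability at least $3/4$ when $l$ is large. The bound for $n+1$ follows, since $(3/4)^2\ge1/2$.

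The function is constructed by induction. Take $0$ on the left column of the frame and $1$ on the right column. Along each of the top and bottom rows, let the function increase by $1/b$ across each of $b$ blocking children, and keep it constant on the other children. This is consistent, because the chosen children meet the rest of the frame only in their vertical sides.
\end{proof}

Second, we consider small resistances. Suppose that $n$-open squares have been defined. The \emph{defects} of $Q$ are its central subsquare and its children which are not $n$-open. Call $Q$ \emph{$(n+1)$-open} if
\begin{itemize}
\item $S_Q=S_0$;
\item every $6\times6$ block of subsquares contains at most four defects;
\item fewer than $l/20$ defects lie along each side of $Q$.
\end{itemize}

\begin{lem}\label{lem_open}
The unit square is $n$-open with probability at least $1-2\delta$. In that case there are $x,y\in V_n$, on its left and right sides respectively, such that for every function $u$ on $V_n$
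$$(u(x)-u(y))^2\le(A\log l)^n\sum_{Q\in W_n,\ Q\text{ is $0$-open}}e_Q(u).$$
\end{lem}

\begin{proof}
If the probability bound holds for $n$, then a square fails to be $(n+1)$-open with probability at most
$$\delta+l^2\,36^4(2\delta)^4+4\cdot2^l(2\delta)^{l/20}.$$
Since $l^2\delta^4=1/l$, this is at most $2\delta$ for large $l$.

Let $Q$ be $(n+1)$-open. Its \emph{core} is the set of children which lie in a defect-free row or column of some $5\times5$ block of subsquares. The core contains more than half of the children along each side of $Q$. Indeed, cut the side into $\lfloor l/5\rfloor$ disjoint segments of length five. Fewer than $l/20$ of them contain a defect.

Make the core into a graph by joining children with a common side. We claim that all effective resistances in this graph are at most $A_1\log l$. Every $5\times5$ block has a defect-free row and a defect-free column, and the union of all its defect-free rows and columns is connected. Choose one child in this union. If two blocks differ by a unit shift, then together they form a $5\times6$ rectangle, which has a defect-free line of length six. So their chosen children are joined by a path in the core within this rectangle. Thus the $(l-4)\times(l-4)$ grid maps into the core, with edges going to paths of bounded length and bounded overlap. Every member of the core is at bounded distance from the image. The resistances in the grid are $O(\log l)$, and transporting flows along the paths proves the claim.

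Let $\Lambda_0(Q)$ be the set of corners of a $0$-open square $Q$. For an $(n+1)$-open square $Q$, let $\Lambda_{n+1}(Q)$ be the union of $\Lambda_n(Q')$ over the children $Q'$ in its core. By induction, $\Lambda_n(Q)$ meets all four sides of $Q$. Moreover, the sets $\Lambda_n$ of two $n$-open squares with a common side intersect. This is clear for $n=0$. For $n\ge1$ each of the two cores occupies more than half of that side, so they contain adjacent children.

Choose a point of $\Lambda_n(Q')$ for each $Q'$ in the core of $Q$. For adjacent $Q',Q''$, the values of $u$ at the chosen points differ by at most $\osc_{\Lambda_n(Q')}u+\osc_{\Lambda_n(Q'')}u$. The resistance bound for the core therefore gives
$$\big(\osc_{\Lambda_{n+1}(Q)}u\big)^2\le A\log l\sum_{Q'\text{ in the core}}\big(\osc_{\Lambda_n(Q')}u\big)^2.$$
Iterate, and use $(\osc_{\Lambda_0(Q)}u)^2\le e_Q(u)$.
\end{proof}

\begin{proof}[Proof of (1)]
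Declare every square to be $0$-open and $0$-blocking. Then both sequences of events decrease in $n$. Call a square \emph{open}, or \emph{blocking}, if it has the corresponding property for all $n$. These events have probabilities at least $1-2\delta$ and $\delta/2$.

If the unit square is open, then Lemma \ref{lem_open} gives $R_n\le(A\log l)^n$. If it is blocking, then Lemma \ref{lem_block} gives $1/R_n\le2(2b)^nb^{-2n}\le2(8l^{-1/4})^n$.
\end{proof}

\begin{proof}[Proof of (2)]
We keep the same starting events. At level $j$ there are $l^j$ kept squares along the top side of $[0,1]^2$, and the patterns inside them are independent. Hence, almost surely, the following two squares exist at some levels:
\begin{itemize}
\item a kept square $Q_1$ which is open;
\item a kept square $Q_2$ along the top side which has pattern $S_1$, and in whose top row the second and fourth children are blocking.
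\end{itemize}
Put $s_n=m_nl^{n/5}$.

By Lemma \ref{lem_open}, for large $n$ there are vertices $x_n,x_n'$ on opposite sides of $Q_1$ with resistance at most $(A\log l)^n$. By the commute time identity, the walk from $x_n$ reaches $x_n'$ in expected time at most $m_n(A\log l)^n=o(s_n)$.

Let $J$ be the third child in the top row of $Q_2$, and let $J'$ be the union of the second, third and fourth children. The set $J'$ has the hole of $Q_2$ below it and the exterior of $[0,1]^2$ above it. So Lemma \ref{lem_block} shows that the conductance $Z_n$ between $V_n(J)$ and $V_n\setminus J'$ is $O((8l^{-1/4})^n)$.

Start the walk from the degree measure restricted to $V_n(J)$. At every time its distribution is dominated by the degree measure. Hence jumps out of $V_n(J)$, after which the walk leaves $J'$ before it returns, occur at rate at most $Z_n$. It follows that for some $y_n\in V_n(J)$ and all large $n$,
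$$P_{y_n}\left(X^n\text{ leaves }J'\text{ by time }2^ns_n\right)\le\frac{2^ns_nZ_n}{8\,\#W_n(J)}=O\left((16\,l^{-1/20})^n\right).$$
Here we used that $8\,\#W_n(J)/m_n\to\mu(J)>0$. The right side tends to zero when $l$ is large.

Now take any subsequence and any time scales $T_n$. Passing to a further subsequence, we may assume that $x_n$ and $y_n$ converge, and that either $T_n\ge s_n$ for all $n$ or $T_n\le s_n$ for all $n$. In the first case, the rescaled walks from $x_n$ move a fixed distance in a time which tends to zero in probability. They are therefore not tight in the Skorokhod space. In the second case, every limit of the rescaled walks from $y_n$ stays in $J'$ forever. In neither case is there a non-degenerate scaling limit.
\end{proof}

\begin{proof}[Proof of (3)]
Suppose that $\calB^\omega$ is a self-similar family with factor $\rho$. Let $Z(\omega)\in(0,\infty)$ be its conductance between the left and right sides, and let $D(\omega)<\infty$ be its resistance diameter. Call $Q$ $0$-open if $D(\omega_Q)\le M$ and $0$-blocking if $Z(\omega_Q)\le M$. For a large constant $M$, these events have the required probabilities.

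Iterate \eqref{eq_ss} and apply Lemmas \ref{lem_block} and \ref{lem_open}. For all $n$ we get
$$\PP\left(Z\le M\Big(\frac{2\rho}{b}\Big)^n\right)\ge\frac\delta2,\qquad\PP\left(Z\ge\frac1{4M}\Big(\frac{\rho}{A\log l}\Big)^n\right)\ge1-2\delta.$$
Since $0<Z<\infty$ almost surely, this forces $l^{1/4}/8\le b/2\le\rho\le A\log l$, which is false for large $l$.
\end{proof}

\end{document}
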